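\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\gt{\mathfrak{t}}
\def\ba{\mathbf{a}}
\def\bx{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Trace zero matrices over Dedekind domains}
\author{Claude}
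\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R$ be a Dedekind domain. We prove that every square matrix with entries in $R$ and trace zero is a commutator $XY-YX$ of two matrices with entries in $R$.
This was known for $2$-by-$2$ matrices (Lissner) and for principal ideal domains (Laffey and Reams, Stasinski).
The result holds for the endomorphisms of any finitely generated projective module, and $X$ and $Y$ can be taken with trace zero
when the rank is at least $3$ and is nonzero in $R$.

In contrast, we show that the ideal class group can prevent a matrix with trace zero from being the sum of two nilpotent ones,
and that such a sum need not be similar to a matrix with diagonal zero.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Over a field, the matrices with trace zero have several well-known descriptions.

\begin{theo}\label{theo:basic}
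For a nonscalar square matrix $A$ over a field, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\tr(A)=0$;
\item Some matrix that is similar to $A$ has all its diagonal entries zero;
\item $A=N_1+N_2$ for some nilpotent matrices $N_1$ and $N_2$;
\item $A$ is a commutator, i.e., $A=[X,Y]:=XY-YX$ for some matrices $X$ and $Y$.
\end{enumerate}
\end{theo}

The passage from (i) to (ii) is a case of Fillmore's theorem \cite{Fillmore}, and one gets (iii) by cutting a matrix with diagonal zero along its diagonal.
The implication (i) $\Rightarrow$ (iv), which also holds for scalar matrices, is due to Shoda \cite{Shoda} in characteristic $0$ and to Albert and Muckenhoupt \cite{AM} in general.
Over a large enough field it follows from (ii), by taking for $X$ a diagonal matrix with distinct diagonal entries.

It is natural to ask which parts of Theorem \ref{theo:basic} survive over other coefficient rings.
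For quaternion division algebras, de Seguins Pazzis \cite{dSP} has proved that (ii) and (iii) remain equivalent, and that in size at least $3$
they amount to the vanishing of the reduced trace outside of three special types of matrices. As for (iv), Amitsur and Rowen \cite{AR} have proved it for the noncentral elements with reduced trace zero of
a central simple algebra that is not a division algebra, and Jang \cite{Jang} has recently given a counterexample in a division algebra of degree $4$.

In this article we turn to coefficient rings of an arithmetic nature. There, most of the attention has gone to the implication (i) $\Rightarrow$ (iv), beginning with Lissner.
He showed that it fails over a polynomial ring in three variables \cite{Lissner1}, and that it holds for $2$-by-$2$ matrices over every Dedekind domain \cite{Lissner2}.
Larger matrices proved much harder. Laffey and Reams \cite{LR} settled the case of $\Z$ in 1994. Stasinski \cite{Sta1} extended their theorem to all principal ideal rings,
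and later showed that in size at least $3$ one can also require $\tr(X)=\tr(Y)=0$ \cite{Sta2}.
More counterexamples are given in \cite{RR}. Suwama \cite{Suwama} has even constructed a one-dimensional Noetherian domain over which the implication fails in every size $n \geq 2$.

Between these positive and negative results lies the case of $n$-by-$n$ matrices over a Dedekind domain, with $n \geq 3$, which includes the rings of integers of number fields and the coordinate rings of
smooth affine curves. To our knowledge it has remained open since Lissner's work (see \cite{Sta1,Suwama} for discussions).
Our purpose is to settle it. We will also see that the class group, although it is no obstacle to (iv), is a genuine obstacle to (ii) and (iii).

\subsection{A quick review of modules over Dedekind domains}\label{section:review}

Throughout, $R$ is a Dedekind domain with fraction field $K$, and $\overline{K}$ is an algebraic closure of $K$.
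Over a field our results are contained in the classical ones, so we assume that $R \neq K$; in particular $R$ is infinite.
A \textbf{prime} is a maximal ideal of $R$. We will use the following standard facts (see \cite[Chapter VII]{Bourbaki}).

A nonzero element of $R$ belongs to only finitely many primes. Every ideal is generated by two elements, and $R$ has stable rank at most $2$.
Every finitely generated torsion-free module $V$ is projective. If its rank $n$ is nonzero, then it is isomorphic to $R^{n-1} \oplus N$ for some nonzero ideal $N$,
and it is determined by $n$ and the ideal class $[N]$; this class is multiplicative in direct sums.
We view $V$ and its localizations $V_\gp$ inside $V_K:=V \otimes_R K$. Then $V=\bigcap_\gp V_\gp$, and two finitely generated submodules that span $V_K$ have the same
localization at all but finitely many primes.

The trace and the rank of an endomorphism of $V$ are those of its extension to $V_K$. We write $\End(V)$ for the ring of all endomorphisms of $V$.
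We say that $X \in \End(V_\gp)$ is \textbf{regular at $\gp$} when the induced endomorphism of $V_\gp/\gp V_\gp$ has a cyclic vector.
By Nakayama's lemma, $X$ is then represented by a companion matrix over $R_\gp$. It follows that, modulo any ideal of $R_\gp$, the endomorphisms that commute with $X$ are the polynomials in $X$.
An endomorphism of $V$ is \textbf{regular} when it is regular at every prime. It is \textbf{nowhere scalar} when its reduction modulo every prime is nonscalar.

\subsection{Key counterexamples, and the main theorem}

Following the terminology of \cite{dSP}, we say that an endomorphism is of \textbf{special type I} when it is scalar and nonzero, and of \textbf{special type II}
when it equals $\lambda \id+B$ for some $\lambda \in R$ and some endomorphism $B$ of rank $1$.

A matrix that is nonzero and scalar modulo some prime cannot be the sum of two nilpotent ones. Hence, in studying conditions (ii) and (iii) of Theorem \ref{theo:basic}, it is natural
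to consider nowhere scalar matrices. Special type II already shows that a new phenomenon occurs.

\begin{prop}\label{prop:typeII}
Let $n \geq 3$, and let $A=\lambda I_n+B \in \Mat_n(R)$ be nowhere scalar with trace zero, where $\lambda$ is a unit of $R$ and $B$ has rank $1$. Denote by $M$ the image of $B$. Then:
\begin{enumerate}[(a)]
\item $A$ is similar over $R$ to a matrix with diagonal zero if and only if $[M]=1$.
\item $A$ is the sum of two nilpotent matrices of $\Mat_n(R)$ if and only if $[M]^n=1$.
\end{enumerate}
\end{prop}

Every ideal class occurs here. Indeed, given a nonzero ideal $M$ we can write $R^n \simeq M \oplus M \oplus W$ for some module $W$, and take $\lambda=1$ and $B(x,y,z)=(y-nx,0,0)$.
For example, take $R=\Z[\sqrt{-5}]$ and a nonprincipal ideal $M$. If $n$ is odd, the resulting matrix is not the sum of two nilpotent ones. If $n$ is even, it is such a sum, yet it is not similar to a matrix with diagonal zero.
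Thus the equivalence of (ii) and (iii), which holds over fields and over quaternion division algebras, fails over Dedekind domains.
Among the nowhere scalar matrices, these difficulties are confined to special type II:

\begin{prop}\label{prop:diagzero}
Let $n \geq 3$, and let $A \in \Mat_n(R)$ be nowhere scalar with trace zero. If $A$ is not of special type II, then it is similar over $R$ to a matrix with diagonal zero, and hence it is the sum of two nilpotent matrices.
\end{prop}

For commutators, there is no exception at all. This is our main theorem.

\begin{theo}[Commutators over a Dedekind domain]\label{theo:main}
Let $R$ be a Dedekind domain, $V$ be a finitely generated projective $R$-module of rank $n$, and $A \in \End(V)$.
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\tr(A)=0$;
\item $A=XY-YX$ for some $X$ and $Y$ in $\End(V)$.
\end{enumerate}
If $n \geq 3$ and $n \cdot 1_R \neq 0$, they are also equivalent to:
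\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $A=XY-YX$ for some $X$ and $Y$ in $\End(V)$ with trace zero.
\end{enumerate}
\end{theo}

In particular, every matrix with trace zero over a ring of algebraic integers in a number field is a commutator over that ring,
and for $n \geq 3$ every element of the Lie ring $\mathfrak{sl}_n$ over it is a single bracket.
We leave open whether (iii) holds when $n \geq 3$ and $n \cdot 1_R=0$, and whether (i) implies (ii) over two-dimensional regular rings such as $\Z[x]$.

\subsection{Organization of the article}

Section \ref{section:additional} collects approximation lemmas, together with the criterion of Laffey and Reams: it suffices to find a regular endomorphism $X$ such that $\tr(AX^k)=0$ for all $k \geq 0$.
The special types are examined in Section \ref{section:special}, where Proposition \ref{prop:typeII} is proved. Proposition \ref{prop:diagzero} is proved in Section \ref{section:diagzero}.
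Neither proposition is needed for the main theorem.

The last two sections contain the proof of Theorem \ref{theo:main}. The known proofs for principal ideal domains rest on a normal form in which one entry of $A$
generates the largest relevant ideal, and this is unavailable here. We replace it with the following device. Each basis of $V_K$ gives rise to a family of regular endomorphisms,
indexed by a polynomial $\chi$ of degree at most $n$ and a point $u$ with $\chi(u)=1$. In this family the equations $\tr(AX^k)=0$ are \emph{linear} in $\chi$ and \emph{independent} of $u$.
For a generic basis their solutions form a pencil of polynomials with no common root. Common roots then appear only modulo finitely many primes, and $u$ can be chosen so as to avoid them.
The primes with a small residue field, and those that account for the class of $V$, are dealt with beforehand by a local construction.

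\section{Additional results on Dedekind domains}\label{section:additional}

We start with the criterion that was used over $\Z$ in \cite{LR} and over principal ideal domains in \cite{Sta1}. We recall its short proof, which needs no principality assumption.

\begin{lemma}\label{lemma:criterion}
Let $V$ be a projective $R$-module of rank $n$, and let $A,X$ belong to $\End(V)$. Assume that $X$ is regular and that $\tr(AX^k)=0$ for all $k \geq 0$. Then $A=[X,Y]$ for some $Y \in \End(V)$.
\end{lemma}

\begin{proof}
Whether $A$ belongs to the image of the linear map $Y \mapsto [X,Y]$ can be tested after localizing at each prime $\gp$. Consider
$$\tau : Z \in \End(V_\gp) \longmapsto \bigl(\tr(ZX^k)\bigr)_{0 \leq k<n} \in R_\gp^n.$$
Modulo $\gp$, the endomorphisms $\id,X,\dots,X^{n-1}$ are linearly independent and the trace form is nondegenerate. Hence $\tau$ is surjective modulo $\gp$, so it is surjective, and its kernel $E$
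is a direct summand of rank $n^2-n$. The map $Y \mapsto [X,Y]$ takes its values in $E$. Modulo $\gp$ its kernel has dimension $n$, so its image is $E/\gp E$.
By Nakayama's lemma its image is $E$, which contains $A$.
\end{proof}

\begin{lemma}\label{lemma:smallfields}
For every integer $d \geq 2$, only finitely many primes $\gp$ satisfy $|R/\gp| \leq d$.
\end{lemma}

\begin{proof}
Since $R$ is infinite, there is $r \in R$ such that $\prod_{q=2}^d (r^q-r) \neq 0$. This product belongs to all the primes in question.
\end{proof}

Each prime $\gp$ defines a topology on $K$, and hence on every finite-dimensional $K$-vector space. Its open sets are called \textbf{$\gp$-open}.
Given a finite set $S$ of primes, we put
$$R^S:=\{x \in K : \; x \in R_\gq \; \text{for every prime $\gq \notin S$}\}.$$
This is a Dedekind domain whose nonzero prime ideals correspond to the primes $\gq \notin S$, with the same localizations.
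The approximation theorem \cite[Chapter VII, \S 2]{Bourbaki} states that, if a nonempty $\gp$-open subset of $K$ is given for each $\gp \in S$, then some element of $R^S$ belongs to all of them.
We will use it through the following two consequences.

\begin{lemma}\label{lemma:approx}
Let $S$ be a finite set of primes.
\begin{enumerate}[(a)]
\item Let $W$ be a finite-dimensional $K$-vector space, and $\Lambda$ be an $R^S$-submodule that spans $W$. For each $\gp \in S$, let $U_\gp$ be a nonempty $\gp$-open subset of $W$.
Then some element of $\Lambda$ belongs to all the sets $U_\gp$.
\item For each $\gp \in S$, let $U_\gp$ be a nonempty $\gp$-open subset of $\SL_n(K)$. Then the elements of $\SL_n(R^S)$ that belong to all the sets $U_\gp$ are Zariski-dense in $\SL_n(\overline{K})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the approximation theorem to the coordinates in a basis of $W$ that is included in $\Lambda$.

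For (b), recall that over a field every matrix with determinant $1$ is the product of a bounded number of elementary transvections. Allowing some parameters to vanish, we get a single product
$$\pi(x_1,\dots,x_r)=(I_n+x_1E_{i_1,j_1}) \cdots (I_n+x_rE_{i_r,j_r}), \qquad i_l \neq j_l,$$
which maps $\F^r$ onto $\SL_n(\F)$ for every field $\F$. By (a), some $x \in (R^S)^r$ belongs to all the sets $\pi^{-1}(U_\gp)$. So does $x+y$ whenever the entries of $y$
lie in a high enough power of $\prod_{\gp \in S} \gp$. This ideal is infinite, so these points $x+y$ are Zariski-dense in $\overline{K}^{\,r}$, and we conclude by applying $\pi$.
\end{proof}

\section{Endomorphisms of special type I or II}\label{section:special}

\subsection{Two direct constructions of commutators}

Our general method will not apply to scalar endomorphisms, nor to those of rank $1$. Both are easily treated by hand. Here $V$ is projective of rank $n \geq 2$.

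\begin{lemma}\label{lemma:scalar}
Every scalar endomorphism of $V$ with trace zero is a commutator.
\end{lemma}

\begin{proof}
The zero endomorphism is a commutator, so it suffices to prove that $\id_V$ is one when $n \cdot 1_R=0$.
Write $V=\bigoplus_{i \in \Z/n\Z} L_i$, where $L_0$ is a nonzero ideal $N$ and $L_i=R$ for $i \neq 0$.
Since $N$ is invertible and generated by two elements, there are $x_{-1},y_0$ in $N$ and $x_0,y_{-1}$ in $N^{-1}$ such that $x_{-1}y_{-1}-x_0y_0=1$.
For $i \notin \{0,-1\}$, put $x_i:=1$ and $y_i:=x_0y_0-i$. Then $x_iy_i=x_0y_0-i$ for all $i \in \Z/n\Z$.

Let $X$ map $L_i$ into $L_{i+1}$ through multiplication by $x_i$, and let $Y$ map $L_{i+1}$ into $L_i$ through multiplication by $y_i$.
On $L_i$, the commutator $[X,Y]$ is the multiplication by $x_{i-1}y_{i-1}-x_iy_i=1$.
\end{proof}

\begin{lemma}\label{lemma:rank1}
Let $A \in \End(V)$ have rank $1$ and trace zero. Then $A=[X,A]$ for some $X \in \End(V)$. If $n \geq 3$, we can take $X$ with trace zero.
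\end{lemma}

\begin{proof}
The module $M:=V \cap A(V_K)$ is a direct summand of $V$ of rank $1$, and $M \subset \Ker A$ because $\tr(A)=0$. Any projector $e$ onto $M$ satisfies $eA=A$ and $Ae=0$, whence $A=[e,A]$.
If $n \geq 3$, we can write $V=M \oplus M' \oplus W$ where $M'$ has rank $1$ and is included in $\Ker A$. Let $e$ and $e'$ be the associated projectors onto $M$ and $M'$.
Then $e'A=Ae'=0$, so $A=[e-e',A]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:typeII}}

Put $V:=R^n$. The reduction of $B$ modulo every prime has rank $1$, so $M$ is a direct summand of $V$.

Assume first that $A$ has diagonal zero in some basis. Then the diagonal entries of $B$ in that basis are units, so each coordinate form maps $M$ onto $R$. Hence $[M]=1$.

Assume next that $A=N_1+N_2$ with $N_1$ and $N_2$ nilpotent. We use an argument that is familiar from Levelt's study of hypergeometric groups.
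Fix a prime $\gp$, and let $W$ be the smallest $N_1$-invariant subspace of $V/\gp V$ that includes $M/\gp M$.
It is invariant under $B$, and hence under $N_2$. On the quotient of $V/\gp V$ by $W$, the nilpotent endomorphism $N_2$ coincides with the invertible one $\lambda \id-N_1$.
Therefore $W=V/\gp V$. This shows that
$$(m_0,\dots,m_{n-1}) \in M^{\oplus n} \longmapsto \sum_{k=0}^{n-1} N_1^k\, m_k \in V$$
is surjective modulo every prime. It is then an isomorphism, and $[M]^n=1$.

Conversely, assume that $[M]^n=1$. Then $V':=V \otimes_R M^{-1}$ is free, and $\End(V')$ is naturally identified with $\End(V)$. On $V'$ the image of $B$ is a free direct summand.
Thus, in a suitable basis $(e_1,\dots,e_n)$ of $V'$, the only nonzero row of $B$ is the first one; it reads $(-n\lambda,\ba)$ and it is unimodular.
Replacing $e_j$ with $e_j+z_je_1$ for all $j \geq 2$ adds $-n\lambda\,(z_2,\dots,z_n)$ to $\ba$. As $n-1 \geq 2$, the stable rank condition allows us to make $\ba$ unimodular,
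and by changing $(e_2,\dots,e_n)$ once more we get $\ba=(1,0,\dots,0)$.

The same reduction applies to $-\lambda J$, where $J$ is the matrix with all entries equal to $1$. Hence $A$ is represented on $V'$ by $\lambda(I_n-J)$, whose diagonal is zero.
In particular $A$ is the sum of two nilpotent elements of $\End(V')=\End(V)$. If $[M]=1$ we can take $V'=V$. This completes the proof of (a) and (b).

\section{Matrices with diagonal zero}\label{section:diagzero}

Here we prove Proposition \ref{prop:diagzero}. The argument is a simple instance of the one we will use for the main theorem.

Let $Z \subset \overline{K}^{\,n}$ be the union of the eigenspaces of $A$. An eigenspace of dimension $n-1 \geq 2$ would force the first invariant factor of $A$ to have degree $1$. The corresponding
eigenvalue would lie in $K$, hence in $R$, and $A$ would be of special type II. Therefore $\dim Z \leq n-2$.

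Choose $v \in R^n$ such that $v \wedge Av \neq 0$. Let $S$ be the finite set of all primes $\gp$ such that $v \wedge Av$ vanishes modulo $\gp$ or $|R/\gp|=2$.
As $A$ is nowhere scalar, the Chinese remainder theorem gives $e_0 \in R^n$ such that $e_0 \wedge Ae_0$ is nonzero modulo each prime of $S$.
The vectors with this property are Zariski-dense, and $Z+\overline{K}v$ is a finite union of proper linear subspaces, so we can choose $e_0$ outside of the latter.

The coordinates of $(e_0+tv) \wedge A(e_0+tv)$ are then polynomials in $t$, of degree at most $2$, with no common root in $\overline{K}$.
The ideal they generate in $R[t]$ contains some $\rho \in R \setminus \{0\}$. If $\gq \notin S$ is a prime that contains $\rho$, one of these polynomials is nonzero modulo $\gq$,
and since $|R/\gq| \geq 3$ it takes a nonzero value on $R/\gq$. Choose $t \in R$ that gives such a value for each of these primes $\gq$, and that belongs to every prime of $S$.
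For $e:=e_0+tv$, the vector $e \wedge Ae$ is nonzero modulo every prime. Thus $(e,Ae)$ is a basis of a direct summand of $R^n$, and any complementary summand is free because its class is trivial.

We finish as in the case of a principal ideal domain. There is a basis $(e,f_2,\dots,f_n)$ of $R^n$ such that $Ae=f_2+\cdots+f_n$. Replacing $f_j$ with $f_j+z_je$ for all $j \geq 2$ adds $z_j$ to the $j$-th diagonal entry of the matrix of $A$.
So we can make the last $n-1$ diagonal entries vanish, and the first one then vanishes because $\tr(A)=0$.

\section{Tools for the last proof}\label{section:tools}

Throughout this section, $n \geq 2$.

\subsection{Making the trace conditions linear}

Given a commutative ring $L$, we denote by $\calP_d(L)$ the module of all polynomials over $L$ with degree at most $d$.
For $\chi \in \calP_n(L)$ and $t \in L$, we define an endomorphism $H_{\chi,t}$ of $\calP_{n-1}(L)$ by the classical B\'ezoutian expression
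$$(H_{\chi,t}\,f)(s):=\frac{\chi(t)f(s)-f(t)\chi(s)}{s-t}.$$
It is linear in $\chi$. We can also let $t$ be an indeterminate. Then $H_{\chi,t}$ is a polynomial in $t$ of degree at most $n-1$, and its coefficient on $t^{n-1}$ is a scalar endomorphism,
namely minus the coefficient of $\chi$ on $s^n$. Hence every endomorphism $B$ of $\calP_{n-1}(L)$ with trace zero gives rise to a \emph{linear} map
$$T_B : \calP_n(L) \longrightarrow \calP_{n-2}(L), \qquad T_B(\chi)(t):=\tr(B\,H_{\chi,t}).$$

\begin{lemma}\label{lemma:linear}
Let $\chi \in \calP_n(L)$ and $u \in L$ be such that $\chi(u)=1$, and put $X:=H_{\chi,u}$.
\begin{enumerate}[(a)]
\item The iterates of $(s-u)^{n-1}$ under $\id,X,\dots,X^{n-1}$ form a basis of $\calP_{n-1}(L)$.
\item For every endomorphism $B$ of $\calP_{n-1}(L)$ with trace zero, the following identity holds in the ring of formal power series $L[[t-u]]$:
$$T_B(\chi)(t)=\chi(t) \sum_{k \geq 1} \tr(BX^k)\,(t-u)^{k-1}.$$
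In particular, $T_B(\chi)=0$ if and only if $\tr(BX^k)=0$ for all $k \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (a) holds because $X$ takes $(s-u)^j$ to $(s-u)^{j-1}$ whenever $1 \leq j \leq n-1$. For (b), we claim that for all $\chi$, $t$ and $u$,
\begin{equation}\label{eq:resolvent}
(t-u)\,H_{\chi,t}\,H_{\chi,u}=\chi(u)\,H_{\chi,t}-\chi(t)\,H_{\chi,u}.
\end{equation}
This is a polynomial identity with integer coefficients, so it suffices to check it when $L$ is a field of characteristic $0$, $\deg \chi=n$ and $\chi(t)\chi(u) \neq 0$.
Then $\calP_{n-1}(L)$ is identified with $L[s]/(\chi)$, and $H_{\chi,t}$ becomes the multiplication by $\chi(t)/(s-t)$. Thus \eqref{eq:resolvent} follows from
$$\frac{t-u}{(s-t)(s-u)}=\frac{1}{s-t}-\frac{1}{s-u}.$$
When $\chi(u)=1$, identity \eqref{eq:resolvent} reads $H_{\chi,t}\bigl(\id-(t-u)X\bigr)=\chi(t)X$. We obtain (b) by inverting $\id-(t-u)X$ as a power series, multiplying by $B$ and taking the trace.
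Note that $\chi(t)$ is invertible in $L[[t-u]]$.
\end{proof}

The important point is that the equation $T_B(\chi)=0$ does not involve $u$.

\subsection{A key result on generic bases}

Here $\F$ is an algebraically closed field of arbitrary characteristic, and we write $\calP_d$ for $\calP_d(\F)$.
We say that an endomorphism $B$ of $\calP_{n-1}$ with trace zero is \textbf{good} when $T_B$ is surjective, the elements of the plane $\Ker T_B$ have no common root, and one of them has degree $n$.

Let us view the elements of $\calP_n$ as binary forms of degree $n$. Then $B$ is good if and only if, for every point $z$ of the projective line, the restriction of $T_B$ to the forms that vanish at $z$ is surjective.
Since the projective line is complete, the good endomorphisms form a Zariski-open subset of the space of all endomorphisms with trace zero. This subset is invariant under multiplication by nonzero scalars.

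\begin{lemma}\label{lemma:full}
Let $(b_{j,k}) \in \Mat_n(\F)$ have all its diagonal entries zero and all its other entries nonzero. Then it represents a good endomorphism in some basis of $\calP_{n-1}$.
\end{lemma}

\begin{proof}
Choose distinct elements $\alpha_1,\dots,\alpha_n$ of $\F$. Put $\chi_0:=\prod_j (s-\alpha_j)$ and $p_j:=\chi_0/(s-\alpha_j)$, so that $(p_1,\dots,p_n)$ is a basis of $\calP_{n-1}$.
Define $B$ by $Bp_k=\sum_j b_{j,k}\,p_j$. Direct computations give $H_{\chi_0,t}\,p_j=-p_j(t)\,p_j$, $H_{p_k,t}\,p_k=0$, and
$$H_{p_k,t}\,p_j=\frac{p_j(t)-p_k(t)}{\alpha_k-\alpha_j}\,(p_j-p_k) \qquad (j \neq k).$$
(For the last one, write $p_j=(s-\alpha_k)\,q$ and $p_k=(s-\alpha_j)\,q$; both sides equal $(\alpha_k-\alpha_j)\,q(t)\,q(s)$.)
As the diagonal entries of $B$ vanish, we deduce that
$$T_B(\chi_0)=0 \qquad \text{and} \qquad T_B(p_k)=\sum_{j \neq k} \omega_{j,k}\,(p_j-p_k), \quad \text{where} \quad \omega_{j,k}:=\frac{b_{j,k}}{\alpha_j-\alpha_k}.$$
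Hence, as an endomorphism of $\calP_{n-1}$, the restriction of $T_B$ is represented by the matrix $\Delta$ with off-diagonal entries $\omega_{j,k}$ and diagonal entries $\Delta_{k,k}=-\sum_{j \neq k} \omega_{j,k}$.

We are free to conjugate $(b_{j,k})$ by a diagonal matrix $\Diag(z_1,\dots,z_n)$, which multiplies $\omega_{j,k}$ by $z_j/z_k$. Let $\delta_i$ be the minor of $\Delta$ obtained by deleting the $i$-th row and the $i$-th column.
It is a Laurent polynomial in $z_1,\dots,z_n$. If we set $z_j=1$ for all $j \neq i$, it becomes a polynomial in $z_i$ whose coefficient on $z_i^{n-1}$ is $\pm\prod_{k \neq i} \omega_{i,k} \neq 0$.
Hence no $\delta_i$ vanishes identically, and after such a conjugation we can assume that $\delta_1 \cdots \delta_n \neq 0$.

Then $\Delta$ has rank at least $n-1$, so $T_B$ maps $\calP_{n-1}$ onto $\calP_{n-2}$, with kernel spanned by some $\chi_1=\sum_k c_k\,p_k$. We have $c_i \neq 0$ for all $i$, because $\delta_i \neq 0$.
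Therefore $\chi_1(\alpha_i)=c_i\,p_i(\alpha_i) \neq 0$ for all $i$. Thus $\chi_0$ and $\chi_1$ are elements of $\Ker T_B$ with no common root, and $\deg \chi_0=n$.
\end{proof}

\begin{prop}\label{prop:good}
Let $A$ be a nonscalar endomorphism of $\calP_{n-1}$ with trace zero and rank at least $2$. Then the set of all $g \in \SL(\calP_{n-1})$ for which $g^{-1}Ag$ is good is Zariski-open and nonempty.
\end{prop}

\begin{proof}
Only the nonemptiness remains to be proved. Let $\calC$ be the Zariski closure of the set of all nonzero scalar multiples of the conjugates of $A$.
As the good endomorphisms form an open cone, it suffices to show that $\calC$ contains one of them. Since $\calC$ is invariant under conjugation, it even suffices to find an element of $\calC$ that is represented
by a matrix as in Lemma \ref{lemma:full}.

\vskip 2mm
\noindent \textbf{Case 1: $A-\lambda \id$ has rank $1$ for some $\lambda \in \F$.} \\
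Then $\lambda \neq 0$, and $A-\lambda \id$ has trace $-n\lambda$. Two matrices of rank $1$ with the same trace are similar, so $A$ is represented by $\lambda(I_n-J)$, where all the entries of $J$ equal $1$.
This matrix has the required form.

\vskip 2mm
\noindent \textbf{Case 2: every eigenspace of $A$ has dimension at most $n-2$.} \\
Then $n \geq 3$, and the rational canonical form of $A$ has at most $n-2$ companion blocks. Let $C$ be such a block, of size $r$, with ones on the subdiagonal and its coefficients in the last column.
For $D:=\Diag(1,\epsilon,\dots,\epsilon^{r-1})$, the matrix $\epsilon D^{-1}CD$ is polynomial in $\epsilon$, and its value at $\epsilon=0$ is a nilpotent Jordan block.
Hence $\calC$ contains a nilpotent endomorphism with at most $n-2$ Jordan blocks. By the description of the closures of nilpotent classes in terms of the dominance order \cite{Gerstenhaber},
$\calC$ then contains the nilpotent class with Jordan blocks of sizes $(2,2,1,\dots,1)$ if $n \geq 4$, and the one with a single block if $n=3$.

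Choose distinct elements $\beta_1,\dots,\beta_n$ of $\F$, and put
$$c_k:=\prod_{l \neq k} (\beta_k-\beta_l)^{-1} \qquad \text{and} \qquad b_{j,k}:=c_k\,(\beta_j-\beta_k).$$
The matrix $N:=(b_{j,k})$ has the form required in Lemma \ref{lemma:full}, and it has rank $2$.
By Lagrange interpolation, $\sum_k c_k\,q(\beta_k)$ is the coefficient of $q$ on $s^{n-1}$, for all $q \in \calP_{n-1}$. Now
$$(N^2)_{j,l}=c_l \sum_k c_k\,(\beta_j-\beta_k)(\beta_k-\beta_l).$$
If $n \geq 4$, this shows that $N^2=0$. If $n=3$, it shows that $(N^2)_{j,l}=-c_l$, and then $(N^3)_{j,l}=-c_l\sum_k c_k(\beta_k-\beta_l)=0$.
In both cases $N$ lies in the nilpotent class we have just found in $\calC$.
\end{proof}

\subsection{A local lemma}

We return to the Dedekind domain $R$ and to a projective module $V$ of rank $n$. We fix an arbitrary identification of the $K$-vector space $V_K$ with $\calP_{n-1}(K)$, and we write $\SL_n(K)$
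for the group of all its automorphisms with determinant $1$.

The endomorphism that is constructed in the next lemma is a variant of the one used by Stasinski in \cite{Sta2}.
What matters for us is point (b), which will allow us to deform it.

\begin{lemma}\label{lemma:local}
Let $A \in \End(V)$ be nonscalar with trace zero, and let $\gp$ be a prime. Then there exists $X \in \End(V_\gp)$ with the following properties:
\begin{enumerate}[(a)]
\item $X$ is regular at $\gp$, and $\tr(AX^k)=0$ for all $k \geq 0$.
\item $X=g\,H_{\chi,0}\,g^{-1}$ for some $g \in \SL_n(K)$ and some $\chi \in \calP_n(K)$ such that $\chi(0)=1$ and $T_{g^{-1}Ag}$ is surjective.
\item If $n \geq 3$, then $\tr(X)=0$, and $A=[X,Y]$ for some $Y \in \End(V_\gp)$ whose trace belongs to the ideal $\tr(R_\gp[X])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $O:=R_\gp$ and $m:=n-1$.

\vskip 2mm
\noindent \textbf{Step 1: Construction of $X$, and proof of (a).} \\
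As $O$ is a discrete valuation ring, we can write $A=c \id+\pi B$ with $c \in O$, $\pi \in O \setminus \{0\}$, and $B$ nonscalar modulo $\gp$.
(Take for $c$ a diagonal entry of $A$ in some basis, and for $\pi$ a generator of the ideal that is spanned by the entries of $A-c\id$.)
Some nonzero linear form on $V_\gp/\gp V_\gp$ is not an eigenvector for the transpose of $B$; we lift it and use it as the first coordinate.
After adding a scalar to $B$ and modifying $c$ accordingly, we obtain a basis $(e_0,\dots,e_m)$ of $V_\gp$ in which
$$A=\begin{bmatrix}
c & \pi \ba \\
[?]_{m \times 1} & A'
\end{bmatrix}, \qquad \text{where} \quad \ba=(1,0,\dots,0), \quad A'=cI_m+\pi B', \quad B' \in \Mat_m(O).$$
Note that $\tr(A')=-c$. Put $\alpha:=1$ if $c \in \pi O$, and $\alpha:=\pi/c$ otherwise. In the latter case $\alpha \in \gp O$, and in any case $\alpha \neq 0$ and $\alpha c/\pi \in O$.

Let $P \in \Mat_m(O)$ have ones on the superdiagonal, $\alpha$ in the lower-left corner, and zeros elsewhere. Then $P^m=\alpha I_m$, and $\tr(P^r)=0$ for $0<r<m$.
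For a column $\bx=(x_1,\dots,x_m)^T$ we have $\ba P^{r-1}\bx=x_r$ whenever $1 \leq r \leq m$. Put
$$X:=\begin{bmatrix}
0 & [0]_{1 \times m} \\
\bx & P
\end{bmatrix}, \qquad \text{so that} \qquad
X^r=\begin{bmatrix}
0 & [0]_{1 \times m} \\
P^{r-1}\bx & P^r
\end{bmatrix} \quad (r \geq 1).$$
Thus $\tr(AX^r)=\pi x_r+\pi \tr(B'P^r)$ for $0<r<m$, and $\tr(AX^m)=\pi x_m-\alpha c$. We choose
$$x_r:=-\tr(B'P^r) \quad (0<r<m) \qquad \text{and} \qquad x_m:=\alpha c/\pi.$$
Then $\tr(AX^k)=0$ for $0 \leq k \leq m$, and hence for all $k$ by the Cayley--Hamilton theorem.

If $\alpha=1$, then $P$ is invertible and cyclic modulo $\gp$, so $X$ is regular at $\gp$.
Otherwise $X$ is nilpotent modulo $\gp$, and $X^me_0$ is nonzero modulo $\gp$ because $x_m=1$; so $e_0$ is a cyclic vector modulo $\gp$. This proves (a).

\vskip 2mm
\noindent \textbf{Step 2: Proof of (b).} \\
Put $\chi(s):=\det(\id-sX)$. For a linear form $w$ on $V_K$, define a linear map $h_w : V_K \rightarrow \calP_{n-1}(K)$ by
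$$h_w(v):=w\bigl(\adj(\id-sX)\,v\bigr)=\chi(s)\sum_{k \geq 0} w(X^kv)\,s^k.$$
It is bijective if and only if $w$ is a cyclic vector for the transpose of $X$, in which case we say that $w$ is cyclic. Such forms exist by (a).
We have $h_w(v)(0)=w(v)$ and $s\,h_w(Xv)=h_w(v)-w(v)\chi$, whence $h_wX=H_{\chi,0}\,h_w$.
Therefore, for cyclic $w$, the automorphism $g:=h_w^{-1}$ satisfies $X=g\,H_{\chi,0}\,g^{-1}$. It remains to choose $w$ so that $T_{g^{-1}Ag}$ is surjective and $\det g=1$.

Let $w$ be cyclic, and let $y \in V_K$ and $\tau \in K$. For $\chi_\tau:=\chi-\tau s\,h_w(y)$, we have
$g\,H_{\chi_\tau,0}\,g^{-1}=X+\tau\, yw$, where $yw$ stands for the endomorphism $v \mapsto w(v)\,y$. By Lemma \ref{lemma:linear},
$$T_{g^{-1}Ag}(\chi_\tau)(t)=\chi_\tau(t)\sum_{k \geq 1} \tr\bigl(A(X+\tau\, yw)^k\bigr)\,t^{k-1}.$$
Comparing the coefficients on $\tau$ and using (a), we get
$$-T_{g^{-1}Ag}\bigl(s\,h_w(y)\bigr)(t)=\chi(t)\sum_{k \geq 1} D_k(w,y)\,t^{k-1}, \qquad D_k(w,y):=\sum_{i+j=k-1} w(X^iAX^jy).$$
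Let us read this identity modulo $t^{n-1}$, where $\chi(t)$ is invertible. It shows that $T_{g^{-1}Ag}$ is surjective provided that
\begin{equation}\label{eq:independent}
\text{the linear forms $D_1(w,-),\dots,D_m(w,-)$ are linearly independent.}
\end{equation}
Condition \eqref{eq:independent} makes sense for every $w$, cyclic or not; it is Zariski-open and invariant under scaling.
It holds for the first coordinate form $w_0$ in the basis $(e_0,\dots,e_m)$. Indeed $w_0X=0$, so for $y=\sum_{j \geq 1} y_je_j$ and $1 \leq k \leq m$ we have $D_k(w_0,y)=w_0(AX^{k-1}y)=\pi y_k$.

Finally, we deal with the determinant. Fix a cyclic form $w_1$. The cyclic forms are the forms $w_1z$ with $z \in K[X]^\times$, and $h_{w_1z}=h_{w_1}z$.
The minimal polynomial of $X$ is $t(t^m-\alpha)$ and $\alpha \neq 0$, so $K[X] \simeq K \times E$ with $E:=K[t]/(t^m-\alpha)$, and the determinant of $z=(z_0,z_1)$ is $z_0\,N_{E/K}(z_1)$.
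Hence the cyclic forms $w$ such that $\det h_w=1$ are parametrized by the invertible elements $z_1$ of $E$, which form a Zariski-open subset of an affine space.
This description remains valid over $\overline{K}$, and there every cyclic form is proportional to one with $\det h_w=1$.
Thus \eqref{eq:independent} holds on a nonempty Zariski-open subset of this affine space, which has a point over $K$ because $K$ is infinite. This proves (b).

\vskip 2mm
\noindent \textbf{Step 3: Proof of (c).} \\
Assume that $n \geq 3$. Then $\tr(X)=\tr(P)=0$. The ideal $\gt:=\tr(O[X])$ contains $n$ and $\tr(X^m)=m\alpha$, so it contains $\alpha$.
If $\alpha=1$, it suffices to apply Lemma \ref{lemma:criterion} over $O$.

Otherwise $c^{-1}A=\id+\alpha B$ belongs to $\End(V_\gp)$, and Lemma \ref{lemma:criterion} yields $Y_0 \in \End(V_\gp)$ such that $[X,Y_0]=\id+\alpha B$.
Let us work modulo $\alpha$. Then $n=0$, as is seen by taking the trace. Moreover $X^n=0$, and the cyclic vector $e_0$ identifies $V_\gp/\alpha V_\gp$ with $(O/\alpha O)[s]/(s^n)$, on which $X$ is the multiplication by $s$.
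Since $n=0$, the derivation $\partial:=d/ds$ is well defined on this ring, and $[X,-\partial]=\id$. Hence $Y_0+\partial$ commutes with $X$, and it is a polynomial in $X$.
As $\partial$ and all the powers of $X$ have trace zero modulo $\alpha$, we conclude that $\tr(Y_0) \in \alpha O \subset \gt$. So $Y:=cY_0$ has the required properties.
\end{proof}

\section{Proof of the main theorem}\label{section:main}

In Theorem \ref{theo:main}, the implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear, and so is the case $n \leq 1$.
Let then $n \geq 2$, and let $A \in \End(V)$ have trace zero.
If $A$ is scalar or has rank $1$, we conclude by Lemmas \ref{lemma:scalar} and \ref{lemma:rank1} (note that a scalar endomorphism with trace zero vanishes when $n \cdot 1_R \neq 0$).
From now on, we assume that $A$ is nonscalar and has rank at least $2$.

We keep an identification of $V_K$ with $\calP_{n-1}(K)$. For $g \in \SL_n(K)$, we write $T_g$ for the linear map $T_{g^{-1}Ag} : \calP_n(K) \rightarrow \calP_{n-2}(K)$.
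By Lemma \ref{lemma:smallfields}, there is a finite set $S$ of primes such that:
\begin{itemize}
\item For every prime $\gq \notin S$, we have $V_\gq=\calP_{n-1}(R_\gq)$ and $|R/\gq|>n$;
\item If $n \cdot 1_R \neq 0$, then every prime that contains $n$ belongs to $S$.
\end{itemize}
For each $\gp \in S$, Lemma \ref{lemma:local} provides an endomorphism $X_\gp=g_\gp H_{\chi_\gp,0}\,g_\gp^{-1}$ of $V_\gp$.
We fix an integer $N \geq 1$ and, if $n \cdot 1_R \neq 0$, we take it so large that $\gp^NR_\gp \subset nR_\gp$ for all $\gp \in S$.
Let us say that an endomorphism $X$ of $V_K$ is \textbf{close to $X_\gp$} when $X-X_\gp \in \gp^N\End(V_\gp)$.
This is a $\gp$-open condition, and it implies that $X$ leaves $V_\gp$ invariant and is regular at $\gp$.

\subsection{Proof that (i) implies (ii)}

We will construct $X$ in the form $g\,H_{\chi,u}\,g^{-1}$, by choosing successively $g$, $u$ and $\chi$. For $g \in \SL_n(K)$ and $u \in K$, consider the affine subspace
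$$\calL(g,u):=\{\chi \in \Ker T_g : \; \chi(u)=1\}.$$

\vskip 2mm
\noindent \textbf{Step 1: The local solutions can be deformed.} \\
Let $\gp \in S$. We claim that there are $\gp$-open neighborhoods $U_\gp$ of $g_\gp$ in $\SL_n(K)$ and $W_\gp$ of $0$ in $K$ with the following property:
\begin{equation}\label{eq:deform}
\text{for all $(g,u) \in U_\gp \times W_\gp$, there is $\chi \in \calL(g,u)$ such that $g\,H_{\chi,u}\,g^{-1}$ is close to $X_\gp$.}
\end{equation}
Indeed, $T_{g_\gp}(\chi_\gp)=0$ by Lemmas \ref{lemma:linear} and \ref{lemma:local}, and $T_{g_\gp}$ is surjective. Choose a linear subspace $F$ of $\calP_n(K)$ on which $T_{g_\gp}$ is bijective.
For $g$ near $g_\gp$, the restriction of $T_g$ to $F$ is still bijective, and
$$\psi_g:=\chi_\gp-\bigl({T_g}|_F\bigr)^{-1}\,T_g(\chi_\gp)$$
is an element of $\Ker T_g$ that depends continuously on $g$ and equals $\chi_\gp$ for $g=g_\gp$.
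As $\chi_\gp(0)=1$, the polynomial $\chi:=\psi_g/\psi_g(u)$ is defined when $(g,u)$ is near $(g_\gp,0)$, and it has the required property by continuity.

\vskip 2mm
\noindent \textbf{Step 2: The choice of $g$.} \\
By Proposition \ref{prop:good} and Lemma \ref{lemma:approx}(b), there is $g \in \SL_n(R^S)$ that belongs to all the sets $U_\gp$ and for which $g^{-1}Ag$ is good over $\overline{K}$.
We fix it, and we put
$$\calK:=\Ker T_g \cap \calP_n(R^S).$$
This $R^S$-module spans the plane $\Ker T_g$. Choose a basis $(\chi_1,\chi_2)$ of that plane in $\calP_n(R)$. As $\chi_1$ and $\chi_2$ have no common root in $\overline{K}$, there are $a_1,a_2$ in $R[s]$ and $\rho \in R \setminus \{0\}$ such that
\begin{equation}\label{eq:bezout}
a_1\chi_1+a_2\chi_2=\rho.
\end{equation}

\vskip 2mm
\noindent \textbf{Step 3: The choice of $u$.} \\
Let $\Sigma$ be the finite set of all primes outside of $S$ that contain $\rho$, and let $\gq \in \Sigma$.
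Some element $\varphi_\gq$ of $\calK$ is nonzero modulo $\gq$: to get one, divide $\chi_1$ by a coefficient of least $\gq$-adic valuation, and clear the denominators with an element of $R \setminus \gq$.
Since $|R/\gq|>n$, the polynomial $\varphi_\gq$ takes a nonzero value on $R/\gq$.

By the Chinese remainder theorem, there is $u \in R$ that belongs to $W_\gp$ for all $\gp \in S$, and such that $\varphi_\gq(u)$ is nonzero modulo $\gq$ for all $\gq \in \Sigma$.
Consider the ideal $\{\chi(u) : \chi \in \calK\}$ of $R^S$. It is nonzero modulo every $\gq \in \Sigma$, and it contains $\rho$ by \eqref{eq:bezout}. Hence it equals $R^S$,
and there is $\chi^0 \in \calK$ such that $\chi^0(u)=1$.

\vskip 2mm
\noindent \textbf{Step 4: The choice of $\chi$.} \\
The module $\calK^0:=\{\chi \in \calK : \chi(u)=0\}$ spans the translation vector space of $\calL(g,u)$.
For each $\gp \in S$, the polynomials $\chi \in \calL(g,u)$ for which $g\,H_{\chi,u}\,g^{-1}$ is close to $X_\gp$ form a $\gp$-open subset of $\calL(g,u)$, and it is nonempty by \eqref{eq:deform}.
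By Lemma \ref{lemma:approx}(a), some $\chi \in \chi^0+\calK^0$ belongs to all these subsets. We put
$$X:=g\,H_{\chi,u}\,g^{-1}.$$

If $\gp \in S$, then $X$ is close to $X_\gp$, so it leaves $V_\gp$ invariant and is regular at $\gp$.
If $\gq \notin S$, then $g$ is an automorphism of $V_\gq=\calP_{n-1}(R_\gq)$, the coefficients of $\chi$ belong to $R_\gq$, and $\chi(u)=1$. By Lemma \ref{lemma:linear}(a),
$X$ leaves $V_\gq$ invariant and is regular at $\gq$. Therefore $X$ is a regular endomorphism of $V$.

Finally $T_g(\chi)=0$, so $\tr(AX^k)=0$ for all $k \geq 0$ by Lemma \ref{lemma:linear}(b). Lemma \ref{lemma:criterion} now gives $Y \in \End(V)$ such that $A=[X,Y]$.

\subsection{Proof that (i) implies (iii)}

Assume in addition that $n \geq 3$ and $n \cdot 1_R \neq 0$, and keep the endomorphisms $X$ and $Y$ we have just constructed. We claim that
\begin{equation}\label{eq:traces}
\tr(X) \in nR \qquad \text{and} \qquad \tr(Y) \in \tr(R[X]).
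\end{equation}
Both statements can be checked locally. As the ideal $\tr(R[X])$ contains $n$, they hold at every prime that does not contain $n$.

Let $\gp$ be a prime that contains $n$. Then $\gp \in S$, and $X \equiv X_\gp$ modulo $n\End(V_\gp)$ by our choice of $N$.
Since $\tr(X_\gp)=0$, we get $\tr(X) \in nR_\gp$. The ideals $\tr(R_\gp[X])$ and $\tr(R_\gp[X_\gp])$ contain $n$ and coincide modulo $n$, so they are equal; denote this ideal by $\gt$.
By Lemma \ref{lemma:local}(c), we have $A=[X_\gp,Y_\gp]$ for some $Y_\gp \in \End(V_\gp)$ with $\tr(Y_\gp) \in \gt$.
Modulo $n$, the endomorphism $Y-Y_\gp$ commutes with $X$, and hence it is a polynomial in $X$. It follows that $\tr(Y) \in \gt$, which proves \eqref{eq:traces}.

We can therefore choose $c \in R$ and $h \in R[t]$ such that $\tr(X)=nc$ and $\tr(Y)=\tr(h(X))$. Then
$$A=[X-c \id_V,\,Y-h(X)],$$
and both endomorphisms in this bracket have trace zero. This completes the proof of Theorem \ref{theo:main}.

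\begin{Rem}
The proof gives a little more than condition (ii): unless $A$ is scalar or has rank $1$, the endomorphism $X$ can be chosen to be regular modulo every prime.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{AM}
A.A. Albert, B. Muckenhoupt,
On matrices of trace zero.
\emph{Michigan Math. J.} \textbf{4} (1957), 1--3.

\bibitem{AR}
S.A. Amitsur, L.H. Rowen,
Elements of reduced trace $0$.
\emph{Israel J. Math.} \textbf{87} (1994), 161--179.

\bibitem{Bourbaki}
N. Bourbaki,
\emph{Commutative Algebra. Chapters 1--7.}
Springer, 1989.

\bibitem{Fillmore}
P.A. Fillmore,
On similarity and the diagonal of a matrix.
\emph{Amer. Math. Monthly} \textbf{76} (1969), 167--169.

\bibitem{Gerstenhaber}
M. Gerstenhaber,
On nilalgebras and linear varieties of nilpotent matrices, III.
\emph{Ann. of Math. (2)} \textbf{70} (1959), 167--205.

\bibitem{Jang}
H.-Y. Jang,
A reduced-trace-zero element that is not a commutator in a central division algebra.
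Preprint (2026), arXiv:2607.20315.

\bibitem{LR}
T.J. Laffey, R. Reams,
Integral similarity and commutators of integral matrices.
\emph{Linear Algebra Appl.} \textbf{197/198} (1994), 671--689.

\bibitem{Lissner1}
D. Lissner,
Matrices over polynomial rings.
\emph{Trans. Amer. Math. Soc.} \textbf{98} (1961), 285--305.

\bibitem{Lissner2}
D. Lissner,
Outer product rings.
\emph{Trans. Amer. Math. Soc.} \textbf{116} (1965), 526--535.

\bibitem{RR}
M. Rosset, S. Rosset,
Elements of trace zero that are not commutators.
\emph{Comm. Algebra} \textbf{28} (2000), 3059--3072.

\bibitem{dSP}
C. de Seguins Pazzis,
Sums of two nilpotent quaternionic matrices.
Preprint (2025), arXiv:2508.19627.

\bibitem{Shoda}
K. Shoda,
Einige S\"atze \"uber Matrizen.
\emph{Japan. J. Math.} \textbf{13} (1936), 361--365.

\bibitem{Sta1}
A. Stasinski,
Similarity and commutators of matrices over principal ideal rings.
\emph{Trans. Amer. Math. Soc.} \textbf{368} (2016), 2333--2354.

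\bibitem{Sta2}
A. Stasinski,
Commutators of trace zero matrices over principal ideal rings.
\emph{Israel J. Math.} \textbf{228} (2018), 211--227.

\bibitem{Suwama}
M. Suwama,
On trace zero matrices and commutators.
\emph{J. Algebra} \textbf{616} (2023), 26--48.

\end{thebibliography}

\end{document}
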